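\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\ddt}{\frac{d}{d\tau}}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\cO}{\mathcal O}
\newcommand{\bP}{\mathbf P}
\newcommand{\sA}{\mathsf A}
\newcommand{\sS}{\mathsf S}
\newcommand{\sY}{\mathsf Y}
\newcommand{\sd}{\mathsf d}
\newcommand{\fa}{\mathfrak a}
\newcommand{\Neg}{\mathrm{Neg}}
\newcommand{\tn}{|\!|\!|}

\title{Optimal rate and global validity of the hydrodynamic limit to rarefaction waves for the Vlasov-Maxwell-Landau system}
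\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We construct solutions of the two-species Vlasov-Maxwell-Landau system, with Coulomb or very soft potential, that converge to a centered rarefaction wave at the rate $\e^{1/2}$ in the Knudsen number, uniformly away from $t=0$. We also prove that no family of solutions converges faster. The wave may have any strength, and the estimate holds up to time $1/\e$. It holds for all time if the end states move slower than light and the initial magnetic field has a square integrable potential of suitable size. The proof uses a viscous profile at the edges of the fan, a velocity weight that is Maxwellian only on a large ball, and the damping of light waves by resonant particles.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The model and previous results}
In slab geometry the two-species Vlasov-Maxwell-Landau (VML) system reads
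\begin{equation}\label{VML}
\left\{\begin{aligned}
&\p_tF_\pm+v_1\p_xF_\pm\pm K\cdot\nabla_vF_\pm=\e^{-1}Q(F,F_\pm),\qquad K=E+v\times B,\\
&\p_tE_\perp+\p_xH=-j_\perp,\quad \p_tH+\p_xE_\perp=0,\quad \p_tE_1=-j_1,\quad \p_xE_1=n.
\end{aligned}\right.
\end{equation}
Here $x\in\mathbb R$, $v\in\mathbb R^3$, $B_1=0$ and $H=(B_3,-B_2)$. The subscript $\perp$ denotes the last two components of a vector, and
\[
F=F_++F_-,\qquad f=F_+-F_-,\qquad n=\int f\,dv,\qquad j=\int vf\,dv.
\]
The Landau operator is
\[
Q(h_1,h_2)=\nabla_v\cdot\int\Phi(v-v_*)\{h_1(v_*)\nabla h_2(v)-\nabla h_1(v_*)h_2(v)\}dv_*,
\]
with $\Phi(z)=|z|^\gamma(|z|^2I-z\otimes z)$ and $-3\le\gamma<-2$. The Coulomb case is $\gamma=-3$. In our convention the first argument of $Q$ is the distribution of the collision partners.

For the hard-sphere Boltzmann equation, Xin and Zeng \cite{XZ} justified the limit to rarefaction waves with the rate $\e^{1/5}|\ln\e|$, and Li \cite{Li} obtained $\e^{1/3}|\ln\e|^2$. Duan, Yang and Yu \cite{DYY} proved the rate $\e^{1/3}|\ln\e|$ for weak waves of the Landau equation. For viscous fluids, algebraic decay toward weak rarefaction waves was studied recently in \cite{HHLX,DHLX}. The decay $t^{-12/25}$ of \cite{DHLX} for the Navier-Stokes-Fourier system becomes the rate $\e^{12/25}$ after rescaling.

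The closest work is that of Wang, Xu, Yang and Zhong \cite{WXYZ}, which is the only result for \eqref{VML} known to us. It treats weak waves near a state at rest, on intervals $[h,T]$ with $\e(1+T)\ll1$ and further restrictions on $T$. Its best rate is $\e^{1/10}|\ln\e|$, with a constant that grows with $T$. Two obstacles to a global result are identified there: the highest derivatives of $(E,B)$ have no dissipation, and the Ohmic dissipation is too weak to absorb the coupling with the wave. We overcome both, remove the smallness of the wave, and determine the optimal rate.

\subsection{Macro-micro decomposition}
We use the decomposition of Liu, Yang and Yu \cite{LYY}, with gas constant $1$. Put $\Psi=(1,v,|v|^2/2)$ and $U=\int\Psi F\,dv$. Then $F=M+G$, where
\[
M=M(U)=\rho(2\pi\theta)^{-3/2}e^{-|v-u|^2/(2\theta)}
\]
is the Maxwellian with moments $U$. With $M'=\p M/\p U$, define
\begin{gather*}
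Lh=Q(M,h)+Q(h,M),\qquad \cL h=Q(M,h),\qquad \Pi h=\int v_1\Psi h\,dv,\\
\bP h=M'\!\int\Psi h\,dv,\qquad \bP^dh=\frac M\rho\int h\,dv,\qquad \sA=\Pi M',\qquad N=(I-\bP)v_1M'.
\end{gather*}
The operators $\bP$ and $\bP^d$ project onto the kernels of $L$ and $\cL$, and $\sA$ is the Jacobian of the Euler flux. The matrix $\sS$ given by $M'\xi=(\sS\xi\cdot\Psi)M$ is positive definite, and $\sS\sA$ is symmetric. If $\xi_u,\xi_\theta$ are the variations of $u,\theta$ in the direction $\xi$, and $\mathsf v=v-u$, then
\begin{equation}\label{N}
N\xi=\Big\{\mathsf v_1\mathsf v\cdot\xi_u-\tfrac13|\mathsf v|^2\xi_{u,1}+\mathsf v_1\Big(\frac{|\mathsf v|^2}{2\theta}-\frac52\Big)\xi_\theta\Big\}\frac M\theta .
\end{equation}
The viscosity matrix is $\mathsf B=-\Pi L^{-1}N$. For the difference of the two species we write
\[
f=\nu M+p,\qquad \nu=n/\rho,\qquad J=\int vp\,dv,\qquad j=nu+J.
\]

\subsection{Rarefaction wave and approximation}
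Let $\cU(w)$, $w_-\le w\le w_+$, be a 3-rarefaction curve without vacuum, where $w_-<w_+$. Along it $u_\perp=0$, the quantities $\theta\rho^{-2/3}$ and $u_1-\sqrt{15\theta}$ are constant, and $w=u_1+\sqrt{5\theta/3}$. Thus $\sA\cU'=w\,\cU'$, and $u_1$ and $\theta$ increase with $w$. We extend $\cU$ slightly beyond its end states $(\rho_\pm,u_\pm,\theta_\pm)$. The centered wave is
\[
M^r(t,x)=M\big(\cU(w^r(x/t))\big),\qquad w^r(s)=\min\{w_+,\max\{w_-,s\}\}.
\]
The case of 1-waves follows by reflection.

Since the eigenvalue $w$ is simple, there are smooth functions $\sd(w)$ and $\mathcal V(w)$ with
\begin{equation}\label{corr}
(\sA-w)\mathcal V=\mathsf B\cU'-\sd\,\cU',\qquad \sd=\frac{\sS\mathsf B\cU'\cdot\cU'}{\sS\cU'\cdot\cU'}.
\end{equation}
We have $\sd>0$ because $N\cU'\ne0$. By symmetry $\mathcal V$ has no transverse momentum. Put $\sd_\pm=\sd(w_\pm)$ and $\mathsf H(\xi)=e^{-\xi^2/2}/\int_\xi^\infty e^{-s^2/2}ds$. Given a width $\delta>0$, set $y=x/\e$, $T=(t+\delta)/\e$ and
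\begin{equation}\label{wbar}
\xi_\pm=\pm\frac{w_\pm T-y}{\sqrt{2\sd_\pm T}},\qquad
w^\pm=w_\pm\mp\sqrt{\frac{2\sd_\pm}T}\,\mathsf H(\xi_\pm),\qquad \bar w=w^-+w^+-\frac yT .
\end{equation}
By the Hopf-Cole formula, $w^\pm$ solves the Burgers equation in $(T,y)$ with viscosity $\sd_\pm$. So each edge of the fan is smoothed with its own viscosity.

\subsection{Notations and main results}
Let $L^2_q=L^2(\mathbb R^3;e^{q|v|^2/2}dv)$. Fix $0<q<q_*<2/\theta_+$ and put
\[
\tn h\tn^2=\sum_{k=0}^2\e^{2k-1}\|\p_x^kh\|^2_{L^2_xL^2_{q_*}},
\]
with the $L^2_x$ norm for functions of $x$ alone. A subscript $0$ marks initial data.

\begin{thm}\label{main}
For every 3-rarefaction wave without vacuum there are $\eta\in(0,1)$ and $C>0$ with the following property. Let $0<\e\le\eta^6$, $\delta=\sqrt\e/\eta$ and $0\le\varsigma\le\eta\e^{1/3}$. Assume $F_{\pm,0}\ge0$, $\p_xE_{1,0}=n_0$ and
\begin{equation}\label{data}
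\tn F_0-M(\cU(\bar w_0))\tn^2\le\eta\sqrt\e,\qquad
\tn(f_0,E_0,B_0)\tn+\e^{-1}\|E_{1,0}\|_{L^2_x}\le\varsigma .
\end{equation}

\textup{(i)} System \eqref{VML} has a solution with $F_\pm\ge0$ for $0\le t\le1/\e$, unique in the class described in Section~\ref{sec6}. It satisfies
\begin{equation}\label{rate}
\|(F-M^r)(t)\|_{L^\infty_xL^2_q}\le C\Big(1+\frac1t\Big)\sqrt\e,\qquad
\|f(t)\|_{L^\infty_xL^2_q}+\|(E,B)(t)\|_{L^\infty_x}\le C\varsigma .
\end{equation}

\textup{(ii)} Assume also that $|u_\pm|<1$ and that $H_0=\p_xA_0$ with $\sqrt\e\|A_0\|_{L^2_x}\le\varsigma$. Then the solution is global, \eqref{rate} holds for all $t>0$, and both left-hand sides tend to zero as $t\to\infty$.
\end{thm}

For $\varsigma\le\sqrt\e$ the total error is $O(\sqrt\e)$ away from $t=0$. No choice of initial data improves this.

\begin{thm}\label{sharp}
Let $0<t_1<t_2$. There are $c,\e_1>0$ such that, for $\e\le\e_1$, every distributional solution of \eqref{VML} on $(t_1,t_2)$ satisfies
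\[
\operatorname*{ess\,sup}_{t_1<t<t_2}\Big\{\|(F-M^r,f)(t)\|_{L^\infty_xL^2_q}+\|(E,B)(t)\|_{L^\infty_x}\Big\}\ge c\sqrt\e .
\]
Here $Q$ is understood in the weak form \eqref{weakQ}.
\end{thm}

\begin{rem}
In our units the waves of \cite{WXYZ} have $u_\pm\approx0$ and $\theta_\pm\approx1$, and the norm used there corresponds to $q=1$. So these waves and this norm are covered. As in \cite{DYY,WXYZ}, the data are well prepared. Ours are centered at \eqref{wbar} instead of a hyperbolic tangent, and no velocity derivative is assumed.

The condition on $A_0$ follows from \eqref{data} if $B_0$ has mean zero and is supported in an interval of length $1/\e$. We do not prove that the two conditions in (ii) are necessary. If $\varsigma=0$, then $(f,E,B)\equiv0$ and the proof uses neither of them. Thus for the Landau equation the optimal rate holds globally in time for every wave without vacuum.
\end{rem}

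\begin{rem}
The proof has four main ingredients.

\textbf{1.} A first-order correction of \eqref{wbar} leaves a residual of size $T^{-3/2}$ in $L^2_y$. Viscous Burgers profiles and derivative corrections appear earlier in \cite{SZ,DHLX}. The microscopic correction $\bar G$ comes from \cite{LYYZ}, and the entropy inequality from \cite{KMN,LYYZ}.

\textbf{2.} The velocity weight is the inverse local Maxwellian on a large ball and a Gaussian with $y$-independent exponent outside, in the spirit of Caflisch \cite{Caf}. The expansion in the fan then has a good sign at large velocities, which permits strong waves. The exponent decreases in time according to the solution, as in \cite{DYY2}.

\textbf{3.} A monotone weight, like the ghost weight of Alinhac \cite{Ali}, gives a sign to the coupling between the field and the wave. Particles with $v_1\approx\pm1$ damp the highest derivatives of the field in $H^{-1/2}$. Velocity averaging, in the commutator form of \cite{JLT,AL}, recovers exactly the missing half derivative.

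\textbf{4.} The weight requires the force to lie in $L^{3/2}_tL^\infty_x$. We obtain this from the magnetic potential and a device of Foias, Guillop\'e and Temam \cite{FGT}.
\end{rem}

Section 2 states the a priori estimate. Sections 3, 4 and 5 contain the lower order, high order and weighted estimates. Both theorems are proved in Section 6. The Appendix treats the profile and the collision operator.

\section{Reformulation and a priori estimate}

\subsection{Scaling and reformulation}
Put $(\tau,y)=(t,x)/\e$, $\p=\p_y$ and $D=\p_\tau+v_1\p$. Let $\kappa^2=\eta\sqrt\e$, so that $T=\tau+\kappa^{-2}$. We write $\|\cdot\|$ for the norm of $L^2_y$. With $P^\pm=E_\perp\pm H$ and $P=(P^+,P^-)$, the system becomes
\begin{equation}\label{sys}
\begin{gathered}
DF=Q(F,F)+S,\quad S=-\e K\cdot\nabla_vf,\qquad Df+\e K\cdot\nabla_vF=Q(F,f),\\
(\p_\tau\pm\p)P^\pm=-\e j_\perp,\qquad (\p_\tau+u_1\p)E_1=-\e J_1,\qquad \p E_1=\e n .
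\end{gathered}
\end{equation}
A bar denotes evaluation at $\bar U=\cU(\bar w)+\mathcal V(\bar w)\p\bar w$. Set
\[
\bar G=\bar L^{-1}\bar N\p\bar U,\qquad \bar F=\bar M+\bar G,\qquad \mathsf r=\p_\tau\bar U+\bar\sA\p\bar U+\Pi\p\bar G .
\]
The bounds of Lemma \ref{profile} for these functions will be used freely. The perturbations are
\[
\phi=U-\bar U,\qquad g=G-\bar G,\qquad \tilde F=F-\bar F=M-\bar M+g.
\]
With $\mathsf s=\int\Psi S\,dv$, the two projections of the equation for $F$ give
\begin{gather}
\p_\tau\phi+\bar\sA\p\phi+\Pi\p g=\mathsf s-\mathsf r-(\sA-\bar\sA)\p U,\label{phi}\\
(D-\bar L)g=-\bar N\p\phi+\bar\bP(v_1\p g)+(I-\bP)S+\cR,\label{g}\\
\cR=(\bar N-N)\p U+(\bP-\bar\bP)(v_1\p g)+(L-\bar L)G+Q(G,G)-\p_\tau\bar G-(I-\bP)(v_1\p\bar G).\notag
\end{gather}
We have $\p_\tau\rho+\p(\rho u_1)=0$ and $\rho(\p_\tau+u_1\p)\nu=-\p J_1$. Hence, with $\sY=\e(E+u\times B)-\theta\,\p\nu\,e_1$,
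\begin{equation}\label{p}
(D-\cL)p=\theta^{-1}(v-u)\cdot\sY M+\rho^{-1}\p J_1M-\nu DM-\e K\cdot\nabla_vG+Q(G,f).
\end{equation}
Finally let $\tilde E=E+\bar u\times B=(E_1,E_\perp-\bar u_1H)$ and $b(\tau)=\e\|\tilde E\|_\infty$.

\subsection{Weights and constants}
Fix a smooth convex $\Upsilon$ with $\Upsilon=0$ on $(-\infty,0]$ and $\Upsilon'=1$ on $[1,\infty)$. For a state $U$, an exponent $q'$ and $R\ge1$, put
\begin{equation}\label{omega}
\omega=M^{-1}\exp\{(q'-\theta^{-1})\Upsilon(\mathsf e-R)\},\qquad \mathsf e=|v-u|^2/2.
\end{equation}
The state always ranges over a compact set, and $q'\theta$ over a compact subset of $(0,2)$. We have $\nabla_v\log\omega=\beta(v-u)/\theta$ with $\beta$ between $1$ and $q'\theta$. So $\omega^{-1/2}$, $M\omega^{1/2}$ and their derivatives in $(U,v)$ have Gaussian decay, uniformly in $R$. Since $M\omega=1$ for $\mathsf e\le R$,
\begin{equation}\label{mis}
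(M\omega-1)\omega^{-1/2}\to0\quad\text{in the Schwartz class as }R\to\infty,
\end{equation}
and the same holds for its $U$-derivatives. Define $|h|_\omega^2=\int h^2\omega\,dv$ and
\[
|h|^2_{\sigma,\omega}=\int\jv^\gamma\big(|\nabla h|^2+|v\times\nabla h|^2+\jv^2h^2\big)\omega\,dv,\qquad
|h|_{*,\omega}=\sup_{|h'|_{\sigma,\omega}\le1}\int hh'\omega\,dv.
\]
Let $|\cdot|_\circ$ be the norm of $L^2_{q_\circ}$ for a small fixed $q_\circ>0$. Uniformly in $R$, it is dominated by both $|\cdot|_\omega$ and $|\cdot|_{\sigma,\omega}$, and $|h|_{\sigma,\omega}\approx|\omega^{1/2}h|_{\sigma,\mathbf 1}$, where $\mathbf 1$ is the constant weight.

Let $\iota=(q_*-q)/7$. For real $i\in[0,4]$, let $\omega_i$ be the weight \eqref{omega} at the state $\bar U$ with exponent
\[
q_i(\tau)=q_*-(i+1)\iota-\Xi\int_0^\tau(T^{-1}+b)^{3/2}d\tau'.
\]
We abbreviate the subscript $\omega_i$ to $i$. Double bars denote the $L^2_y$ norm of a velocity norm.

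The parameters are chosen in this order: $\lambda$ small, $R$ large, $\Xi$ large, $\eta$ small. The constants $c,C_0$ depend on none of them. The constant $C$ may depend on $\lambda,R,\Xi$, but not on $\eta,\e,\tau$. We write $o(1)$ for a quantity that tends to zero with $\eta$, uniformly in $\e$ and $\tau$. By \eqref{mis} we can choose $R$ so that
\begin{equation}\label{mis2}
\Big|\int\pi\bar Mh\,\omega_i\,dv-\int\pi h\,dv\Big|\le\lambda|h|_{\sigma,i}
\end{equation}
for the polynomials $\pi$ below, all of which have bounded degree and coefficients.

For every $k$ we have $\jv^k\omega_i\le C_k\omega_{i-1/2}$. Also $\omega_1^2=\omega_0\omega_2$ and $|\p\log\omega_i|\le C\jv^2$. These facts, integration by parts in $y$ and the Sobolev inequality give
\begin{equation}\label{tools}
\begin{gathered}
|K\cdot\nabla_vh|_{*,i}\le C|(E,B)||h|_{\sigma,i-1/2},\qquad
\|\p h\|_{\sigma,1}\le C(\|h\|_{\sigma,0}+\|\p^2h\|_{\sigma,2}),\\
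\sup_y|h|_{\sigma,3/2}\le C\|(h,\p h)\|_{\sigma,1}.
\end{gathered}
\end{equation}

\subsection{A priori estimate}
For the neutral part $F$ we use
\begin{align*}
\cE_0&=\|\phi\|^2+\|g\|_3^2,& \cD_0&=\|\p\phi\|^2+\|g\|^2_{\sigma,3},\\
\cE_1&=\|\p\phi\|^2+\|\p g\|_3^2+\|\p^2\tilde F\|_3^2,& \cD_1&=\|\p^2\phi\|^2+\|(\p g,\p^2g)\|^2_{\sigma,3}.
\end{align*}
For the charged part $(f,E,B)$ we use functionals of order $m=1$ and $m=2$. In them $\omega$ means $\omega_4$, except that $p$ and $\p f$ carry $\omega_3$ when $m=2$. Put $\mathsf f_k=\jv^{-5}\omega^{1/2}\p^kf$. With sums over $1\le k\le m$, let $Z_m=Z^a+Z^b+Z^c$ and
\begin{align*}
Y_m&=\|p\|_\omega^2+\|n\|^2+\sum\|\p^kf\|_\omega^2+\|P\|^2_{H^m}+\e^{-1}\|E_1\|^2,\\
Z^a&=\|p\|^2_{\sigma,\omega}+\sum\|(I-\bar\bP^d)\p^kf\|^2_{\sigma,\omega}+\e\|(n,E_1)\|^2,\\
Z^b&=\|\p n\|^2+\e^2\|\tilde E\|^2+\e^2\sum\|\p^kP\|^2_{H^{-1/2}},\qquad
Z^c=\sum\|\mathsf f_k\|^2_{H^{1/2}_yH^{-1}_v}.
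\end{align*}
For large velocities we use
\[
\cE_*=\|(g,p)\|_0^2+\|\p^2(F,f)\|_2^2,\qquad \cD_*=\|(g,p)\|_{\sigma,0}^2+\|\p^2(F,f)\|_{\sigma,2}^2 .
\]
The total functionals are
\[
\cE=\cE_0+\cE_1+Y_2+\cE_*,\qquad \cD=T^{-2}+\e^2\|P\|^2+\cD_0+\cD_1+Z_2+\cD_*.
\]
We also set $\ell=\min\{1+\tau,\e^{-1}\}$ and $\vartheta=T^{-1}+\e+\sqrt\eta/\ell$. Note that $\vartheta=o(1)$ and $\vartheta\le3/\ell$.

\begin{prop}\label{apriori}
Let $\tau_1\le\e^{-2}$ in case \textup{(i)}, and $\tau_1<\infty$ in case \textup{(ii)}. Suppose that on $[0,\tau_1]$
\begin{equation}\label{boot}
\cE+\ell\cE_1+\int_0^\tau\cD\le\sqrt{\eta\e},\qquad \int_0^\tau b^{3/2}\le\eta .
\end{equation}
Then, on the same interval,
\begin{equation}\label{concl}
\cE+\ell\cE_1+\int_0^\tau\cD\le C\eta\sqrt\e,\qquad Y_2\le C\varsigma^2,\qquad \int_0^\tau b^{3/2}\le C\eta^{3/2}.
\end{equation}
\end{prop}

We assume \eqref{boot} until the end of Section 5. It implies $q+\iota\le q_i\le q_*-\iota$ and $b=o(1)$. By \eqref{data} and Lemma \ref{profile}, $\cE(0)\le C\kappa^2$ and $Y_2(0)\le C\varsigma^2$.

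\begin{lem}\label{basic}
Let $\fa=T^{-1}+|\p_\tau U|+|\p F|_\circ+|G|_\circ$ and $\cR'=\p^2\tilde F-\bar M'\p^2\phi-\p^2g$. Then
\begin{gather}
\|\phi\|_\infty^2\le\sqrt\eta/\ell,\qquad \sup_y|(F-\bar M,G,\p F)|^2_\circ+\|\p^2F\|_\circ^2\le C\vartheta,\label{b1}\\
\|\p(G,p,f)\|^2_{\sigma,1}+\|\p^2(g,p,\tilde F)\|^2_{\sigma,2}+\sup_y|(G,p)|^2_{\sigma,3/2}+\e\|f\|^2_{\sigma,0}\le C\cD,\label{b2}\\
\|\cR'\|^2_{\sigma,0}\le C\vartheta\cD,\qquad \sum_{k\le2}\|\p^kS\|^2_{*,3}\le C\e\,\cE\cD.\label{b3}
\end{gather}
Moreover $\fa=o(1)$, $\|\fa\|^2_\infty\le C\cD$, and $\fa\le CT^{-1}+\fa'$ with $\|\fa'\|^2\le C\cD$.
\end{lem}
\begin{proof}
We have $(\cE_0\cE_1)^{1/2}\le\sqrt{\eta\e/\ell}\le\sqrt\eta/\ell$, so \eqref{b1} follows from the Sobolev inequality. Any of our velocity norms of $\cR'$ is at most
\[
C\big(|\phi||\p^2\phi|+|\p\phi|^2+T^{-1}|\p\phi|+T^{-3/2}|\phi|\big),
\]
which gives the first bound in \eqref{b3}. The corresponding norms of $\p(\nu M)$ and $\p^2(\nu M)$ are at most $C(|\p n|+|\p^2n|+|n||\p U|+|n||\p^2U|)$, which is $O(\cD^{1/2})$ in $L^2_y$. This controls the second derivatives in \eqref{b2}. The other terms follow from \eqref{tools} and $\e\|n\|^2\le\cD$. The Leibniz rule and \eqref{tools} then give $\|\p^kS\|_{*,3}^2\le C\e^2\|(E,B)\|_{H^2}^2\,\e^{-1}\cD$. For $\fa$, use $\p_\tau U=\mathsf s-\Pi\p F$ and $|\mathsf s|\le C\e|(E,B)||f|_\circ$.
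\end{proof}

\begin{lem}\label{energy}
Let $(\mathsf L,\mathsf P)$ be $(\bar L,\bar\bP)$ or $(\bar\cL,\bar\bP^d)$, let $s\in\{0,\pm1\}$, and let $a$ be a smooth positive function of $\bar U$. If $(D+s\e K\cdot\nabla_v-\mathsf L)h=\Sigma$, then
\[
\frac12\ddt\|\sqrt a\,h\|_i^2+c\|h-\mathsf Ph\|^2_{\sigma,i}\le C_0\lambda\|h\|^2_{\sigma,i}+\iint\Sigma\,h\,a\omega_i\,dv\,dy .
\]
\end{lem}
\begin{proof}
By Lemma \ref{coer} and $\gamma+2\ge-1$, it suffices to show that
\[
(D+s\e K\cdot\nabla_v)\log(a\omega_i)\le\lambda\jv^{-1}.
\]
Note that $K\cdot(v-\bar u)=\tilde E\cdot(v-\bar u)$. So for $\mathsf e\le R+2$ the left side is at most $C(T^{-1}+b)=o(1)$. For $\mathsf e\ge R+2$, the function $\log(a\omega_i)$ is $q_i\Upsilon$ plus a smooth function of $\bar U$, and $\Upsilon\ge C^{-1}\jv^2$. The left side is then at most
\[
-C^{-1}\Xi(T^{-1}+b)^{3/2}\jv^2-q_iv_1^2\p\bar u_1+C(T^{-1}+b)\jv .
\]
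Now use $\p\bar u_1\ge-CT^{-3/2}$ and Young's inequality $Cz\jv\le\lambda\jv^{-1}+C'z^{3/2}\jv^2$, and take $\Xi$ large.
\end{proof}

\section{Lower order energy estimates}

\subsection{Estimates of the neutral part}
Put $\cN_1=\vartheta\cD+T^{-2}\cE$ and $\cN_0=\cN_1+T^{-5/2}$. Both are $o(1)\cD$, and $T^{-3}\le\cN_1$. For $k=0,1$ let $\phi_k=\p^k\phi$ and $g_k=\p^kg$. By \eqref{phi} and \eqref{g},
\begin{equation}\label{levelk}
\p_\tau\phi_k+\bar\sA\p\phi_k+\Pi\p g_k=\mathsf n_k,\qquad
(D-\bar L)g_k=-\bar N\p\phi_k+\bar\bP(v_1\p g_k)+\cR_k .
\end{equation}

\begin{lem}\label{rem01}
For $k=0,1$ we have $\|\mathsf n_k\|^2+\|\cR_k\|^2_{*,3}\le C\cN_k$.
\end{lem}
\begin{proof}
Lemma \ref{bil} gives, for any index $i$,
\begin{align}
|\cR|_{*,i}&\le C|\phi|(|\p U|+|\p g|_\circ)+C(|\phi|+|G|_\circ)|G|_{\sigma,i}+\bar r_0,\label{Rpt}\\
|\p\cR|_{*,i}&\le C|\phi|(|\p^2U|+|\p^2g|_\circ)+C(|\phi|+|G|_\circ)|\p G|_{\sigma,i}+\bar r_1\notag\\
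&\quad+C(|\p F|_\circ+|\p\bar U|)\big(|\p\phi|+T^{-1}|\phi|+|\p g|_\circ+|G|_{\sigma,i}+\bar r_0\big).\notag
\end{align}
The functions $\bar r_k$ come from the profile and satisfy $\|\bar r_k\|\le CT^{-5/4-k/2}$. The term $(\sA-\bar\sA)\p U$ and its derivative obey the same bounds. Recall that $|\bar G|_{\sigma,i}\le C|\p\bar U|$.

The products $|\phi||\p\bar U|$ and $|\p\bar U|^2$ have squared norms at most $CT^{-2}\cE$ and $CT^{-3}$. In every other product, one factor is $O(\vartheta^{1/2})$ in $L^\infty_y$ and the other is $O(\cD^{1/2})$ in $L^2_y$, by \eqref{b1} and \eqref{b2}. This also applies to the commutators of $\p$ with the barred coefficients, which carry a factor $T^{-1}$. Finally, use $\|\mathsf r\|^2_{H^1}\le CT^{-3}$, and \eqref{b3} for $S$ and $\mathsf s$.
\end{proof}

The fluid and microscopic parts exchange energy through
\[
\mathcal X_k=\int\bar\theta\,\bar\sS\p\phi_k\cdot\Pi g_k\,dy .
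\]

\begin{lem}\label{entropy}
Let $\mathsf h=M\log(M/\bar M)-M+\bar M$, so that $\int\mathsf h\,dv\approx|\phi|^2$. Then
\[
\ddt\iint\bar\theta\mathsf h\le\mathcal X_0+o(1)\cD+CT^{-4/3}\cE+C\cE^{1/2}(T^{-3/2}+\|\mathsf s\|).
\]
\end{lem}
\begin{proof}
Write $\log(M/\bar M)=V\cdot\Psi$, so that $V=\bar\sS\phi+O(|\phi|^2)$. From $D\mathsf h=(V\cdot\Psi)DM-(M-\bar M)D\log\bar M$ we obtain
\[
\ddt\iint\bar\theta\mathsf h=\int\bar\theta V\cdot(\mathsf s-\mathsf r-\Pi\p g)+\int\bar\theta(V-\bar\sS\phi)\cdot(\mathsf r-\Pi\p\bar G)+\int\mathcal W,
\]
where $\mathcal W=\int\{\mathsf hD\bar\theta-\bar\theta(M/\bar M-1)\bar N\p\bar U\}dv$. The second integral is $O(T^{-3/2}\cE)$. In the first, integrate the term with $\p g$ by parts. Since $\p(\bar\theta V)=\bar\theta\bar\sS\p\phi+O(|\phi||\p\phi|+T^{-1}|\phi|)$, this term equals $\mathcal X_0+o(1)\cD$.

To compute $\mathcal W$, put $\varrho=\rho/\bar\rho-1$, $\psi=u-\bar u$ and $\zeta=\theta/\bar\theta-1$. Up to cubic terms, using \eqref{N} for the last identity,
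\begin{gather*}
\bar\theta\int\mathsf h=\bar\rho\big(\tfrac12|\psi|^2+\tfrac12\bar\theta\varrho^2+\tfrac34\bar\theta\zeta^2\big),\qquad
\int(v_1-\bar u_1)\mathsf h=\bar\rho\psi_1(\varrho+\zeta),\\
\bar\theta\int(M/\bar M-1)\bar N\p\bar U=\bar\rho\big(\psi_1^2-\tfrac13|\psi|^2\big)\p\bar u_1+\tfrac52\bar\rho\psi_1\zeta\,\p\bar\theta .
\end{gather*}
Up to $O(T^{-3/2})$ we have $\p\bar\theta=\sqrt{4\bar\theta/15}\,\p\bar u_1$ and $D\bar\theta=(v_1-\bar u_1)\p\bar\theta-\frac23\bar\theta\p\bar u_1$. Therefore
\[
\mathcal W=-\bar\rho\,\p\bar u_1\Big\{\psi_1^2+\bar\theta\Big(\frac{\varrho^2}3+\frac{\zeta^2}2\Big)+\sqrt{\frac{4\bar\theta}{15}}\,\psi_1\Big(\frac32\zeta-\varrho\Big)\Big\}+O(T^{-1}|\phi|^3+T^{-3/2}|\phi|^2).
\]
The expression in braces is nonnegative, because $(\frac32\zeta-\varrho)^2\le\frac{15}2(\frac13\varrho^2+\frac12\zeta^2)$. We conclude with $\p\bar u_1\ge-CT^{-3/2}$ and
\[
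T^{-1}\int|\phi|^3\le T^{-1}\|\phi\|^{5/2}\|\p\phi\|^{1/2}\le\cE\cD+T^{-4/3}\cE^{4/3}.\qedhere
\]
\end{proof}

\begin{lem}\label{micro}
For $k=0,1$ there are functionals $I_k$, with $|I_0|\le C_0(\cE_0+\cE_1)$ and $|I_1|\le C_0\cE_1$, such that
\begin{align}
\frac12\ddt\|\bar\theta^{1/2}g_k\|_3^2+c\|g_k\|^2_{\sigma,3}&\le-\mathcal X_k+C_0\lambda(\cD_k+\cD_1)+C\cN_k,\label{mic}\\
\ddt I_k+c\|\p\phi_k\|^2&\le C_0\|(g_k,\p g_k)\|^2_{\sigma,3}+C\cN_k.\label{comp}
\end{align}
\end{lem}
\begin{proof}
Apply Lemma \ref{energy} with $a=\bar\theta$ to \eqref{levelk}. Since $\int\Psi g_k=0$, we have $\int g_k\bar N\xi/\bar M=\bar\sS\xi\cdot\Pi g_k$ and $\int g_k\bar\bP h/\bar M=0$. With \eqref{mis2} and Lemma \ref{rem01} this gives \eqref{mic}.

Let $\mathcal K^2$ be the right side of \eqref{comp}. By \eqref{levelk}, in $L^2_y$,
\[
\p_\tau\Pi g_k=-\Pi\bar N\p\phi_k+O(\mathcal K),\qquad \p_\tau\phi_k=-\bar\sA\p\phi_k+O(\mathcal K).
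\]
Let $(\varrho,\psi,\zeta)$ now denote the variations of $(\rho,u,\theta)$ at $\bar U$ in the direction $\phi_k$. By \eqref{N}, $\bar\sS\xi\cdot\Pi\bar N\xi=\int(\bar N\xi)^2/\bar M\ge c|(\xi_u,\xi_\theta)|^2$. After an integration by parts we get
\[
\ddt\int\bar\sS\p\phi_k\cdot\Pi g_k+c\|\p(\psi,\zeta)\|^2\le C_0\mathcal K(\|\p\phi_k\|+\mathcal K).
\]
Both $(\p_\tau+\bar u_1\p)\varrho+\bar\rho\p\psi_1$ and $(\p_\tau+\bar u_1\p)\psi_1+\bar\theta\bar\rho^{-1}\p\varrho+\p\zeta$ are $O(\mathcal K)$. Hence
\[
\ddt\int\psi_1\p\varrho+c\|\p\varrho\|^2\le C_0\|\p(\psi,\zeta)\|^2+C_0\mathcal K^2 .
\]
Adding a small multiple of this inequality to the previous one proves \eqref{comp}.
\end{proof}

\subsection{Estimates of the charge and the electromagnetic field}
Fix $m\in\{1,2\}$ and write $Y=Y_m$, $Z=Z_m$. Let $\Gamma=\cD+T^{-3/2}$ in case (ii), and $\Gamma=\cD+T^{-3/2}+\e^2$ in case (i). In both cases $\int_0^{\tau_1}\Gamma\le2$. Put
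\[
\cM=\Gamma Y+\e\|\phi\|_\infty^2\|P\|^2 .
\]
We call a function \emph{small}, in a given norm, if its squared norm is at most $o(1)Z+C\cM$. We write $\Neg$ for any number bounded by $C_0\lambda Z+C\cM$. The pairing of a small function with one of squared norm at most $C(Z+\cM)$ is $\Neg$. By Lemma \ref{basic}, the following are small in $L^2_y$:
\begin{equation}\label{small}
\fa\,|(n,E,B)|,\quad \fa|p|_{\sigma,\omega},\quad \e^{-1/2}\fa E_1,\quad \e^{1/2}|\phi||P|,\quad \e(n,j,E_1).
\end{equation}
Consequently, modulo small functions (in the norm $\|\cdot\|_\circ$ for $\p p$),
\begin{equation}\label{modsmall}
\p p\equiv(I-\bar\bP^d)\p f,\qquad \p\nu\equiv\p n/\bar\rho,\qquad \sY\equiv(-\bar\theta\p\nu,\e\tilde E_\perp).
\end{equation}

In case (ii) define
\[
a=\frac{\bar\theta}{1-\bar u_1},\qquad \mathsf c=\frac{1+\bar u_1}{1-\bar u_1},\qquad
W_k=\frac{\p^kP^++\mathsf c\,\p^kP^-}2=\frac{\p^kE_\perp-\bar u_1\p^kH}{1-\bar u_1}.
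\]
Both $a$ and $\mathsf c$ increase along $\cU$, and $\bar w>u_1>-1$. So Lemma \ref{profile} gives
\begin{equation}\label{mono}
(\p_\tau+u_1\p)a\le CT^{-3/2},\qquad (\p_\tau-\p)\mathsf c\le CT^{-3/2}.
\end{equation}
By \eqref{sys} it follows that, for $0\le k\le m$,
\begin{equation}\label{field}
\frac14\ddt\int\big(|\p^kP^+|^2+\mathsf c|\p^kP^-|^2\big)\le-\e\int W_k\cdot\p^kj_\perp+C\cM .
\end{equation}

In case (i) take $a=\bar\theta$, $\mathsf c=1$ and $W_k=\p^kE_\perp$. Then \eqref{mono} and \eqref{field} still hold. Since $\Gamma\ge\e^2$, each $\e\p^kP$ is small. So in that case no cancellation involving $W_k$ is needed below.

\begin{lem}[Ohm's law]\label{ohm}
There is a smooth function $\mathsf k(U)>0$ such that
\[
J=\mathsf k\sY+\p_\tau z_0+\p z_1+z_2,
\]
where $|z_i|\le C_0|p|_\circ$ and $|\p z_i|\le C_0|(p,\p p)|_\circ$ for $i=0,1$, and $|z_2|\le C\fa(|p|_{\sigma,\omega}+|n|+\e|(E,B)|)$.
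\end{lem}
\begin{proof}
Let $\chi=M^{-1}\cL^{-1}((v-u)M)$. By Lemma \ref{inv}, $\chi$ and its $U$-derivatives lie in $H^1(e^{-s|v|^2}dv)$ for every $s>0$. We have $\int\chi\cL p=J$ and $\int\chi M=0$. By rotational symmetry, $\int\chi\otimes(v-u)M=-\theta\mathsf kI$ with $\mathsf k>0$. Testing \eqref{p} with $\chi$ gives the identity, with $z_0=\int\chi p$, $z_1=\int v_1\chi p$ and
\[
z_2=\int\{-pD\chi+\nu\chi DM-\e GK\cdot\nabla_v\chi-\chi Q(G,f)\}dv .
\]
The bounds follow from the Cauchy-Schwarz inequality and Lemma \ref{bil}.
\end{proof}

\begin{lem}\label{charge0}
There is a functional $Y^{(0)}$, equivalent to $\|p\|_\omega^2+\|(n,P)\|^2+\e^{-1}\|E_1\|^2$ with constants $c,C_0$, such that
\begin{align}
\ddt Y^{(0)}+c\|p\|^2_{\sigma,\omega}+c\e\|(n,E_1)\|^2&\le\Neg,\label{c0}\\
\ddt\int z_0\cdot\sY+c\|\p n\|^2+c\e^2\|\tilde E\|^2&\le C_0(Z^aZ)^{1/2}+\Neg.\label{c1}
\end{align}
\end{lem}
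\begin{proof}
\textbf{Step 1.} In \eqref{p}, replace $U$ by $\bar U$ in $\cL$ and in the coefficients of $\sY$ and $\p J_1$. The resulting error is small in $\|\cdot\|_{*,\omega}$. So are the last three terms of \eqref{p}, by \eqref{small} and
\[
\|K\cdot\nabla_vG\|_{*,\omega}^2\le C\|(E,B)\|^2\sup_y|G|^2_{\sigma,3/2}\le C\cD Y.
\]
Lemma \ref{energy}, \eqref{mis2} and \eqref{modsmall} now give
\[
\frac12\ddt\|\sqrt a\,p\|_\omega^2+c\|p\|^2_{\sigma,\omega}\le\e\int W_0\cdot J_\perp-\int aJ_1\p\nu+\Neg .
\]
By \eqref{mono},
\[
\frac12\ddt\int a\rho\nu^2=\frac12\int\rho\nu^2(\p_\tau+u_1\p)a+\int J_1\p(a\nu)\le\int aJ_1\p\nu+\Neg .
\]
Add these two inequalities to \eqref{field} with $k=0$. The only explicit term left is $-\e\int n\,u_\perp\cdot W_0$. It is $\Neg$, because $|u_\perp|\le C_0|\phi|$ and $\e\|n\|^2\le Z$.

\textbf{Step 2.} By \eqref{sys}, $\ddt\int\rho E_1^2/(2\e)=-\int\rho E_1J_1$. Insert Ohm's law with $\sY_1=\e E_1+\e u_\perp\cdot H-\theta\p\nu$. Integrating by parts and using $\p E_1=\e n$, we find
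\begin{multline*}
\ddt\int\rho\Big(\frac{E_1^2}{2\e}+E_1z_{0,1}\Big)+\e\int\mathsf k(\rho E_1^2+\theta n^2)\\
\le C\int\Big\{\e|\phi||P||E_1|+\fa|E_1|\big(|n|+|p|_{\sigma,\omega}+\e|(E,B)|\big)+\e|p|_\circ|(n,j)|\Big\}.
\end{multline*}
The right side is $\Neg$ by \eqref{small}. Adding this to Step 1 proves \eqref{c0}.

\textbf{Step 3.} Testing Ohm's law with $\sY$ gives
\[
\ddt\int z_0\cdot\sY+\int\mathsf k|\sY|^2=\int\sY\cdot(J-\p z_1-z_2)+\int z_0\cdot\p_\tau\sY .
\]
Up to norms of small functions, $\|J\|+\|(z_0,z_1)\|_{H^1}\le C_0(Z^a)^{1/2}$ and $\|\sY\|\le C_0Z^{1/2}$. In the same sense, the equations for $E$, $B$ and $\nu$ give
\[
\|\p_\tau\sY\|_{H^{-1}}\le C_0\big(\e\|\p P\|_{H^{-1}}+\|\p\nu\|+\|\p J\|\big)\le C_0Z^{1/2}.
\]
With \eqref{modsmall} this proves \eqref{c1}.
\end{proof}

\subsection{Estimate on the magnetic potential}
In case (ii) let $A=\e^{-1}A_0(\e y)-\int_0^\tau E_\perp d\tau'$. Then $\p A=H$ and $\e^2\|A(0)\|\le\varsigma$.

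\begin{lem}\label{pot}
The functional $I^A=\frac12\e^4\int\rho|A|^2-\e^2\int\rho\mathsf k^{-1}A\cdot(E+\e z_0)_\perp$ satisfies
\[
\ddt I^A+c\e^2\|P\|^2\le CZ+C(\cD+\e^{-2}T^{-2})(Y+\e^4\|A\|^2).
\]
\end{lem}
\begin{proof}
We have $(\p_\tau+u_1\p)A=-\sY_\perp/\e$ and $\e J_\perp=-\p_\tau E_\perp-\p H-u_\perp\p E_1$. By Ohm's law,
\[
\frac{\e^4}2\ddt\int\rho|A|^2=\e^2\int\frac\rho{\mathsf k}A\cdot\big\{\p_\tau(E+\e z_0)_\perp+\p(H+\e z_{1\perp})+u_\perp\p E_1+\e z_{2\perp}\big\}.
\]
Moving the derivatives onto $A$ and the coefficients gives
\[
\ddt I^A\le\e^2\int\frac\rho{\mathsf k}(|E_\perp|^2-|H|^2)+C\big(Z^{1/2}+\e\|\fa A\|\big)\big(Z^{1/2}+\e\|H\|\big).
\]
Since $\sup|\bar u_1|<1$, we have $|E_\perp|^2-|H|^2\le C|\tilde E|^2-c|P|^2$. Lemma \ref{basic} gives
\[
\e^2\|\fa A\|^2\le C\e^2T^{-2}\|A\|^2+C\cD\,\e^2\|A\|\|H\|.
\]
Young's inequality completes the proof.
\end{proof}

\section{High order energy estimates}

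\subsection{Derivatives of the neutral part}
\begin{lem}\label{neutral}
There are functionals $\cE_1^\sharp\approx\cE_1$ and $\cE_0^\sharp\approx\cE_0+\cE_1$ such that
\begin{align}
\ddt\cE_1^\sharp+c\cD_1&\le C\vartheta\cD+CT^{-2}\cE,\label{n1}\\
\ddt\cE_0^\sharp+c(\cD_0+\cD_1)&\le o(1)\cD+CT^{-4/3}\cE+C\cE^{1/2}(T^{-3/2}+\|\mathsf s\|).\label{n0}
\end{align}
\end{lem}
\begin{proof}
Multiply the first equation of \eqref{levelk}, for $k=1$, by $\bar\theta\bar\sS\phi_1$. Since $\bar\sS\bar\sA$ is symmetric,
\[
\frac12\ddt\int\bar\theta\bar\sS\phi_1\cdot\phi_1\le\mathcal X_1+CT^{-1}\cD+\int\bar\theta\bar\sS\phi_1\cdot\p\mathsf n_0\le\mathcal X_1+\lambda\cD_1+C\cN_1 .
\]
In the last step we integrated by parts and used $\|\mathsf n_0\|^2\le C\cN_1$. This bound holds because the term $\bar r_0$ of Lemma \ref{rem01} does not occur in $\mathsf n_0$.

For the highest order we use
\[
(D-\bar L)\tilde F=Q(\bar G,\tilde F)+Q(\tilde F,\bar G)+Q(\tilde F,\tilde F)+S-\{D\bar F-Q(\bar F,\bar F)\}.
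\]
Apply $\p^2$. By \eqref{b3} and Lemma \ref{profile}, the last two terms are $O(\cN_1^{1/2})$ in $\|\cdot\|_{*,3}$. The commutator with $\bar L$ and the other terms are bounded in $|\cdot|_{*,3}$ by
\[
C(T^{-1}+|\tilde F|_\circ)|\p^2\tilde F|_{\sigma,3}+C(T^{-1}+|\p\tilde F|_\circ)|\p\tilde F|_{\sigma,3}+C(T^{-1}+|\p^2\tilde F|_\circ)(|\phi|+|g|_{\sigma,3}).
\]
By Lemma \ref{basic} this is also $O(\cN_1^{1/2})$ in $L^2_y$. For the product $|\p^2\tilde F|_\circ|g|_{\sigma,3}$ we use $\|\p^2\tilde F\|_\circ^2\le C\vartheta$ and $\sup_y|g|^2_{\sigma,3}\le C\cD$. Since $(I-\bar\bP)\p^2\tilde F=\p^2g+(I-\bar\bP)\cR'$, Lemma \ref{energy} yields
\[
\frac12\ddt\|\p^2\tilde F\|_3^2+c\|\p^2g\|^2_{\sigma,3}\le C_0\lambda\cD_1+C\cN_1 .
\]
Add the two differential inequalities to \eqref{mic} with $k=1$, so that $\mathcal X_1$ cancels. Then add a small fixed multiple of \eqref{comp}. For small $\lambda$ this gives \eqref{n1}. To get \eqref{n0}, add \eqref{n1}, Lemma \ref{entropy}, \eqref{mic} with $k=0$, and a small multiple of \eqref{comp} with $k=0$.
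\end{proof}

\subsection{Derivatives of the charged part}
Let $1\le k\le m$. Since $\p^kn=\int\mathsf f_k\jv^5\omega^{-1/2}dv$, we have
\begin{equation}\label{nk}
\|\p^kn\|^2_{H^{1/2}}\le C_0Z^c,\qquad \|\p^kf\|^2_{\sigma,\omega}\le C_0(Z^a+\|\p^kn\|^2)\le C_0Z.
\end{equation}
Write $-\p^kK\cdot\nabla_vM=\Theta(U,v)\cdot\p^kP-\p^kE_1\p_{v_1}M$, where $\Theta$ is a polynomial times $M$. In case (ii),
\begin{equation}\label{Theta}
a\,\bar\Theta\cdot\p^kP=v_\perp\cdot W_k\,\bar M .
\end{equation}
Differentiating \eqref{sys} gives
\begin{equation}\label{fk}
(D-\bar\cL)\p^kf=\e\,\Theta\cdot\p^kP+\Sigma_k,
\end{equation}
where
\begin{multline*}
\Sigma_k=Q(F-\bar M,\p^kf)-\e^2\p^{k-1}n\,\p_{v_1}M-\e\p^kK\cdot\nabla_vG\\
+\sum_{i=1}^k\binom ki\big\{Q(\p^iF,\p^{k-i}f)-\e\p^{k-i}K\cdot\nabla_v\p^iF\big\}.
\end{multline*}
The function $\Sigma_k$ is small in $\|\cdot\|_{*,\omega}$. Indeed, the terms containing $K$ have squared norm at most $C\e^2\cD Y$, by \eqref{tools} and Lemma \ref{basic}. The term $Q(\p^2F,f)$ occurs only for $k=m=2$, and
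\[
\|Q(\p^2F,f)\|^2_{*,4}\le C\|\p^2F\|_\circ^2\|(f,\p f)\|^2_{\sigma,3}\le C\min\{\vartheta,\cD\}(Y+Z).
\]
The remaining terms are covered by \eqref{b1}, \eqref{small} and \eqref{nk}.

We shall use the following consequence of duality and interpolation. If $\mathbf e(y)$ takes values in a Hilbert space $\mathcal H$, then
\begin{equation}\label{mult}
\|\mathbf e\,z\|_{H^{-1/2}(\mathcal H)}\le C_0\|\mathbf e\|_{W^{1,\infty}(\mathcal H)}\|z\|_{H^{-1/2}}.
\end{equation}

\begin{lem}\label{Sa}
There is $Y^a$ with $cY\le Y^a\le C_0Y$ and $\ddt Y^a+cZ^a\le\Neg$.
\end{lem}
\begin{proof}
Apply Lemma \ref{energy} to \eqref{fk}. In case (i) the field term is $\Neg$. In case (ii), \eqref{Theta} shows that it equals
\[
\e\int W_k\cdot\p^kj_\perp+\e\iint\mathbf e\cdot\p^kP\,\mathsf f_k,\qquad
\mathbf e=a(\Theta\omega-\bar\Theta/\bar M)\jv^5\omega^{-1/2}.
\]
The first integral cancels with \eqref{field}. By \eqref{mis} and \eqref{b1}, $\|\mathbf e\|_{W^{1,\infty}_yH^1_v}\le\lambda+o(1)$ for large $R$. So by \eqref{mult} the second is at most $C_0\lambda(Z^bZ^c)^{1/2}$. Sum over $k$ and add \eqref{c0}.
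\end{proof}

\subsection{Damping of light waves by resonant particles}
\begin{lem}\label{Sb}
There is $I^b$ with $|I^b|\le C_0Y$ and $\ddt I^b+cZ^b\le C_0(Z^aZ)^{1/2}+\Neg$.
\end{lem}
\begin{proof}
By \eqref{c1}, only the terms $\e^2\|\p^kP\|^2_{H^{-1/2}}$ remain. They are $\Neg$ in case (i), so we consider case (ii). Let $(\cdot,\cdot)_-$ and $\|\cdot\|_-$ be the inner product and norm of $H^{-1/2}_y$.

\textbf{Step 1.} Choose a radial $\varphi_\perp\in C_c^\infty(\mathbb R^2)$ with $\int v_2^2\varphi_\perp=1$. For $|v_1|<2$ put
\[
X(\tau,y,v_1)=a\int v_\perp\varphi_\perp(v_\perp)\,\p^kf\,\bar M^{-1}dv_\perp .
\]
The part $\bar\bP^d\p^kf$ does not contribute, so $\|X\|^2_{L^2_yH^1_{v_1}}\le C_0Z^a$. By \eqref{Theta} and \eqref{fk},
\[
DX=\e W_k+\e\,\mathbf e'\p^kP+r .
\]
Here $\mathbf e'$ comes from $\Theta-\bar\Theta$ and is $o(1)$ in $W^{1,\infty}_yH^1_{v_1}$. The term $r$ comes from $\bar\cL\p^kf$, $\Sigma_k$ and $D(a/\bar M)$. Hence $\|r\|^2_{L^2_yH^{-1}_{v_1}}\le C_0Z^a+o(1)Z+C\cM$.

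\textbf{Step 2.} Take an even $\varphi\in C_c^\infty(-1,1)$ with $\int\varphi=1$. Let $\xi$ be the Fourier variable of $y$, and put $l=\langle\xi\rangle^{-1/3}$ and $\varphi_l(s)=l^{-1}\varphi(s/l)$. Define
\[
\widehat{X^\pm}(\xi)=\int\varphi_l(v_1\mp1)\widehat X(\xi,v_1)dv_1 .
\]
The function $\varphi_l$ is bounded in $L^1$, and it is $O(l^{-1/2})$ in $L^2$ and $O(l^{-3/2})$ in $H^1$. Since $\varphi$ is even, $s\varphi_l(s)$ is the derivative of a compactly supported function of $L^2$ norm $O(l^{3/2})$. Thus
\[
\Big|\xi\int(v_1\mp1)\varphi_l(v_1\mp1)\widehat X\,dv_1\Big|\le C_0|\xi|l^{3/2}\|\p_{v_1}\widehat X\|_{L^2_{v_1}}.
\]
By the choice of $l$, both $|\xi|l^{3/2}$ and $l^{-3/2}$ are at most $\langle\xi\rangle^{1/2}$. Using \eqref{mult} for the term with $\mathbf e'$, we obtain
\[
(\p_\tau\pm\p)X^\pm=\e W_k+r^\pm,\qquad \|r^\pm\|_-^2\le C_0Z^a+o(1)Z+C\cM .
\]
We also have $\|X^\pm\|^2\le C_0Z^a$ and $\|X^\pm\|_-^2\le C_0Y$. Now
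\[
(\p_\tau+\p)\p^kP^+=-\e\p^kj_\perp,\qquad (\p_\tau-\p)(\mathsf c\,\p^kP^-)=-\e\mathsf c\,\p^kj_\perp+O(T^{-1})\p^kP^-.
\]
Therefore
\begin{equation}\label{res}
-\frac\e2\ddt\big\{(X^+,\p^kP^+)_-+(X^-,\mathsf c\,\p^kP^-)_-\big\}+\e^2\|W_k\|_-^2\le C_0(Z^aZ)^{1/2}+\Neg .
\end{equation}

\textbf{Step 3.} Maxwell's equations give
\[
\e^2\ddt(\p^{k-1}E_\perp,\p^kH)_-=\e^2\|\p^kE_\perp\|_-^2-\e^2\|\p^kH\|_-^2-\e^3(\p^{k-1}j_\perp,\p^kH)_- ,
\]
and the last term is $\Neg$. The kernel of $\langle\p\rangle^{1/2}$ is $O(|y|^{-3/2})$ and decays exponentially. So its commutator with $\bar u_1$ has norm $O(\|\p\bar u_1\|_\infty)$ on $L^2$. Multiplication by $\bar u_1$ therefore has norm at most $\max|u_\pm|+o(1)<1$ on $H^{\pm1/2}$. Since $\p^kE_\perp=(1-\bar u_1)W_k+\bar u_1\p^kH$, we get
\[
\e^2\ddt(\p^{k-1}E_\perp,\p^kH)_-+c\e^2\|\p^kP\|_-^2\le C_0\e^2\|W_k\|_-^2+\Neg .
\]
Add a small multiple of this to \eqref{res}, sum over $k$, and add \eqref{c1}.
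\end{proof}

\subsection{Velocity averaging and closure of the charged estimates}
\begin{lem}\label{Sc}
There is $I^c$ with $|I^c|\le C_0Y$ and $\ddt I^c+cZ^c\le C_0(Z^a+Z^b)+\Neg$.
\end{lem}
\begin{proof}
By \eqref{fk}, $D\mathsf f_k=r_1+r_2$, where $r_1=\e\jv^{-5}\omega^{1/2}\Theta\cdot\p^kP$. By \eqref{mult}, Lemma \ref{bil} and $|D\log\omega|\le o(1)\jv^3$,
\[
\|r_1\|^2_{H^{-1/2}_yH^1_v}\le C_0Z^b,\qquad
\|\mathsf f_k\|^2_{L^2_yH^1_v}+\|r_2\|^2_{L^2_yH^{-1}_v}\le C_0\|\p^kf\|^2_{\sigma,\omega}+\Neg .
\]
Let $(\xi,\varpi)$ be dual to $(y,v)$, so that $D$ becomes $\p_\tau-\xi\p_{\varpi_1}$. For $I=\iint\operatorname{sgn}\xi\,\arctan\varpi_1\,|\widehat{\mathsf f}_k|^2$ we find
\[
\ddt I+\iint\frac{|\xi|\,|\widehat{\mathsf f}_k|^2}{1+\varpi_1^2}\le C_0(Z^bZ^c)^{1/2}+C_0\|\p^kf\|^2_{\sigma,\omega}+\Neg .
\]
The integral on the left, plus $\|\mathsf f_k\|_{L^2}^2$, controls $\|\mathsf f_k\|^2_{H^{1/2}_yH^{-1}_v}$. By \eqref{nk} and $\|\p^2n\|\le\|\p n\|^{1/3}\|\p^2n\|_{H^{1/2}}^{2/3}$,
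\[
\|\p^kf\|^2_{\sigma,\omega}\le C_0\big(Z^a+Z^b+(Z^b)^{1/3}(Z^c)^{2/3}\big).
\]
Sum over $k$ and apply Young's inequality.
\end{proof}

\begin{lem}\label{charged}
For $m=1,2$ there are functionals $Y_m^\sharp\approx Y_m$ with
\begin{equation}\label{Ym}
\ddt Y_m^\sharp+cZ_m\le C\Gamma Y_m+C\e\|\phi\|^2_\infty\|P\|^2 .
\end{equation}
Moreover,
\begin{equation}\label{Y2}
\sup_{[0,\tau_1]}Y_2+\int_0^{\tau_1}(Z_2+\e^2\|P\|^2)\le C\varsigma^2,\qquad \int_0^{\tau_1}\|\mathsf s\|\le C\varsigma .
\end{equation}
\end{lem}
\begin{proof}
Take $Y^\sharp=Y^a+\alpha^2I^b+\alpha^3I^c$. By Lemmas \ref{Sa}--\ref{Sc},
\[
\ddt Y^\sharp+c(Z^a+\alpha^2Z^b+\alpha^3Z^c)\le\tfrac c2Z^a+C_0\alpha^3(Z^a+Z^b)+C_0(\alpha^4+\lambda)Z+C\cM .
\]
Choose $\alpha$ small and then $\lambda\le\alpha^4$. This gives \eqref{Ym}.

By \eqref{b1}, the integral of $\e\|\phi\|_\infty^2$ over $\tau\le\e^{-2}$ is at most $2$. So Gronwall's inequality gives the first bound in \eqref{Y2} up to time $\e^{-2}$, which settles case (i).

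In case (ii) it also gives $\e^2\|A\|\le C\varsigma$ at $\tau=\e^{-2}$. After that time the last term of \eqref{Ym} is $o(1)\e^2\|P\|^2$. It is absorbed once we add a small multiple of Lemma \ref{pot}. The resulting functional is equivalent to $Y_2+\e^4\|A\|^2$. Since $\int_{\e^{-2}}^\infty\e^{-2}T^{-2}d\tau\le1$, Gronwall's inequality applies again.

Finally, \eqref{b2} gives $\sup_y|f|_\circ^2\le C\e^{-1/2}\cD$. Hence
\[
\int\|\mathsf s\|\le C\Big(\int\e^2\|(E,B)\|^2\Big)^{1/2}\Big(\e^{-1/2}\int\cD\Big)^{1/2}\le C\varsigma.\qedhere
\]
\end{proof}

\section{Weighted energy estimates}

\subsection{Estimates for large velocities}
\begin{lem}\label{tail}
There is $\cE_*^\sharp\approx\cE_*$ with $\ddt\cE_*^\sharp+c\cD_*\le o(1)\cD+C(\cD-\cD_*)$.
\end{lem}
\begin{proof}
Denote the right side by $\mathcal B$, and put $\mathcal T_\pm=D\pm\e K\cdot\nabla_v-\bar\cL$. We apply Lemma \ref{energy} to $g\pm p$ with weight $\omega_0$, and to $\p^2F_\pm$ with weight $\omega_2$. The squared $\|\cdot\|_\circ$ norms of these functions are at most $C(\cD-\cD_*)$, which controls their projections. It remains to estimate the sources.

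Add and subtract \eqref{g} and \eqref{p}. The terms $\e K\cdot\nabla_vp$ and $\e K\cdot\nabla_vg$ move to the left, and
\begin{align*}
\mathcal T_\pm(g\pm p)={}&Q(g,\bar M)-\bar N\p\phi+\bar\bP(v_1\p g)-\e\nu K\cdot\nabla_vM-\bP S+\cR\\
&\pm\big\{\theta^{-1}(v-u)\cdot\sY M+\rho^{-1}\p J_1M-\nu DM\\
&\qquad-\e K\cdot\nabla_v\bar G+\nu Q(G,M)+Q(F-\bar M,p)\big\}.
\end{align*}
By \eqref{Rpt} and \eqref{b1}, the squared $\|\cdot\|_{*,0}$ norms of $\cR$ and $Q(F-\bar M,p)$ are $o(1)\cD$. Every other term is bounded in $|\cdot|_{*,0}$ by
\[
C\big(|(g,\p g,\p p)|_\circ+|\p(\phi,n)|+\e|(E,B)|+\fa|n|\big),
\]
whose squared $L^2_y$ norm is at most $\mathcal B$.

At the second order,
\begin{multline*}
\mathcal T_\pm\p^2F_\pm=Q(F-\bar M,\p^2F_\pm)+2Q(\p F,\p F_\pm)+Q(\p^2F,F_\pm)\\
\mp2\e\p K\cdot\nabla_v\p F_\pm\mp\e\p^2K\cdot\nabla_vF_\pm .
\end{multline*}
Insert $2F_\pm=M\pm\nu M+G\pm p$. The squared $\|\cdot\|_{*,2}$ norm of $Q(\p^2F,M)$ is at most $\mathcal B$. By \eqref{tools} and Lemma \ref{basic}, those of all other terms are $o(1)\cD$, with the exception of $\e\p^2K\cdot\nabla_vM$.

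After summation over the two signs, this last term is paired with $\p^2f$. Its $E_1$ part is bounded by $C\e^2\|\p n\|\|\p^2f\|_{\sigma,2}\le o(1)\cD$. For the rest we use $\omega_2^2=\omega_0\omega_4$ and \eqref{mult}:
\[
\e\Big|\iint\Theta\cdot\p^2P\,\p^2f\,\omega_2\Big|=\e\Big|\iint\jv^5\omega_0^{1/2}\Theta\cdot\p^2P\,\mathsf f_2\Big|\le CZ_2\le\mathcal B.\qedhere
\]
\end{proof}

\subsection{Time integrability of the force}
\begin{lem}\label{force}
We have $\int_0^{\tau_1}Y_1\le C\varsigma^2\e^{-2}$ and $\int_0^{\tau_1}b^{3/2}\le C\varsigma^{3/2}\e^{-1/2}$.
\end{lem}
\begin{proof}
The norm $\|\cdot\|_4$ is dominated by $\|\cdot\|_{\sigma,3}$, and $\e^2\|\p P\|^2_{H^{1/2}}\le CZ_2$. Hence $\e^2Y_1\le C(Z_2+\e^2\|P\|^2)$, and \eqref{Y2} gives the first bound.

Divide \eqref{Ym} with $m=1$ by $(Y_1^\sharp+s)^{1/2}$, integrate, and let $s\downarrow0$. Since $Y_1\le C\varsigma^2$ and $\|\phi\|_\infty^4\le\cE\cD$,
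\[
\int\frac{Z_1}{Y_1^{1/2}}\le C\varsigma+C\e\Big(\int\|\phi\|_\infty^4\Big)^{1/2}\Big(\int Y_1\Big)^{1/2}\le C\varsigma .
\]
By H\"older's inequality,
\[
\int Z_1^{2/3}\le\Big(\int\frac{Z_1}{Y_1^{1/2}}\Big)^{2/3}\Big(\int Y_1\Big)^{1/3}\le C\varsigma^{4/3}\e^{-2/3}.
\]
Next, $\|\tilde E\|_\infty\le C(\|\tilde E\|+\|\p\tilde E\|_{H^{-1/6}})$ and $\|\p P\|_{H^{-1/6}}\le\|\p P\|^{2/3}_{H^{-1/2}}\|\p P\|^{1/3}_{H^{1/2}}$. Therefore
\[
b^2\le CZ_1^{2/3}Z_2^{1/3}+C\e^2\varsigma^2T^{-2}.
\]
A second use of H\"older's inequality gives
\[
\int b^{3/2}\le C\Big(\int Z_1^{2/3}\Big)^{3/4}\Big(\int Z_2\Big)^{1/4}+C\varsigma^{3/2}\le C\varsigma^{3/2}\e^{-1/2}.\qedhere
\]
\end{proof}

\section{Convergence rate}\label{sec6}

\subsection{Proof of Proposition \ref{apriori}}
Let $\mathcal Z=\sup\cE+\int\cD$, both taken over $[0,\tau_1]$. We have
\[
\varsigma\le\kappa,\qquad \int T^{-2}\le\kappa^2,\qquad \int T^{-3/2}\le2\kappa,\qquad \int T^{-4/3}=o(1).
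\]
Combine \eqref{Y2} with the time integrals of \eqref{n0} and Lemma \ref{tail}. This gives $\mathcal Z\le C\kappa^2+o(1)\mathcal Z+C\kappa\mathcal Z^{1/2}$, so $\mathcal Z\le C\kappa^2$.

By \eqref{b2}, $\cE_1\le C\cD$. Since $0\le\ell'\le1$ and $\vartheta\le3/\ell$, \eqref{n1} yields
\[
\ddt(\ell^2\cE_1^\sharp)\le C\ell\cD+C\kappa^2\ell^2T^{-2}.
\]
The function $\ell$ is nondecreasing, and $\int_0^\tau\ell^2T^{-2}\le C\ell(\tau)$. Hence $\ell\cE_1\le C\kappa^2$. The other two bounds in \eqref{concl} follow from \eqref{Y2}, Lemma \ref{force} and $\varsigma\le\eta\e^{1/3}$. \qed

\subsection{Proof of Theorem \ref{main}}
We consider solutions with $F_\pm\ge0$ and $(E,B)\in C_\tau H^2_y$. For $h_\pm=F_\pm-\bar M/2$ we require that $\|h_\pm\|_0+\|\p^2h_\pm\|_2$ be locally bounded in time, and that $\|h_\pm\|_{\sigma,0}+\|\p^2h_\pm\|_{\sigma,2}$ be locally square integrable. In this class the preceding computations are justified by mollifying and truncating the weights.

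Local solutions come from the usual iteration. Given $(F^{(i)},K^{(i)})$, solve the linear equations
\[
(D\pm\e K^{(i)}\cdot\nabla_v)F_\pm^{(i+1)}=Q(F^{(i)},F_\pm^{(i+1)}),
\]
and then Maxwell's equations with the new current. The function $F^{(i)}$ enters the estimates only through the $H^2_yL^2_{q_\circ}$ norm of $F^{(i)}-\bar M$. While this norm and the field are small, Lemmas \ref{energy} and \ref{bil}, with the weights built from $K^{(i)}$, make the linear problem coercive up to a bounded term. So it is solvable by Lions' theorem, and testing with the negative part gives $F_\pm^{(i+1)}\ge0$.

The sources in the equations for $h_\pm$ and $\p^2h_\pm$ are estimated by \eqref{tools}, as in Lemma \ref{tail}. On a short interval, $\e\p^2K\cdot\nabla_v\bar M$ is simply bounded in $L^2$. Hence the iterates stay within a fixed multiple of the initial bound. By Lemma \ref{bil} and \eqref{tools}, the source for the difference of two iterates is bounded in $\|\cdot\|_{*,2}$ by
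\[
C\big(\|F^{(i)}-F^{(i-1)}\|_\circ+\|(E,B)^{(i)}-(E,B)^{(i-1)}\|\big)\sup_y|F_\pm^{(i)}|_{\sigma,3/2}.
\]
The last factor is small in $L^2_\tau$ on a short interval. This gives contraction, and likewise uniqueness. Gauss's law is preserved by conservation of charge.

For small $\eta$, \eqref{concl} improves \eqref{boot} by the factor $C\sqrt\eta$. So the solution extends, with \eqref{concl}, to $\tau=\e^{-2}$ in case (i) and to all $\tau$ in case (ii). From now on $\eta$ is fixed and constants may depend on it.

Write $F-M^r=(\bar F-M^r)+(M-\bar M)+g$. We have $|w^r(y/T)-w^r(y/\tau)|\le C\log(T/\tau)\le C\delta/t$. By Lemma \ref{profile} and the Sobolev inequality,
\[
\|F-M^r\|_{L^\infty_xL^2_q}\le C\Big(\frac\delta t+T^{-1/2}+(\cE_0\cE_1)^{1/4}\Big)\le C\Big(\frac{\sqrt\e}t+\sqrt{\frac\e t}+\e^{1/4}\ell^{-1/4}\Big).
\]
Since $\ell\ge\min\{t,1\}/\e$, this is the first bound in \eqref{rate}. The left side of the second is at most $CY_1^{1/2}\le C\varsigma$.

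In case (ii), $\cE_1^\sharp$ and $Y_1^\sharp$ are integrable on $(0,\infty)$. By \eqref{n1} and \eqref{Ym}, their derivatives are bounded above by integrable functions. So both tend to zero, which proves the last assertion. \qed

\subsection{Proof of Theorem \ref{sharp}}
Suppose that the supremum equals $\beta\sqrt\e$ with $\beta\le1$. We work near the right edge of the fan and evaluate $M,L,N$ at $\cU(w_+)$. The function $\pi=M'\cU'(w_+)/M$ is a collision invariant, and $(v_1-w_+)\pi M=N\cU'(w_+)\ne0$. Put $\chi=M^{-1}L^{-1}N\cU'(w_+)$. Then
\begin{equation}\label{chi}
\int\chi Lh=\int(v_1-w_+)\pi h,\qquad a_1:=-\int(v_1-w_+)\pi M\chi>0 .
\end{equation}
By Lemma \ref{inv} and \eqref{weakQ}, $|\int\chi Q(h_1,h_2)|\le C\|h_1\|_{L^2_q}\|h_2\|_{L^2_q}$.

Let $z=(x-w_+t)/\sqrt\e$ and $\varphi=\alpha(t)\varphi_0(z)$, where $0\le\alpha\in C_c^\infty(t_1,t_2)$, $\alpha\not\equiv0$ and $\varphi_0\in C_c^\infty(-1,1)$. On the support of $\varphi$,
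\[
h:=F-M=\sqrt\e\,\big(\mathsf m\,\pi M+O(\beta+\sqrt\e)\big)\quad\text{in }L^2_q,\qquad \mathsf m=\min\{z,0\}/t .
\]
Test the equation $(\p_t+v_1\p_x)h+K\cdot\nabla_vf=\e^{-1}(Lh+Q(h,h))$ with $\varphi\pi-\e\varphi_x\chi$, which is allowed by density. The terms $(v_1-w_+)\pi h\varphi_x$ and $-\varphi_x\chi Lh$ cancel by \eqref{chi}. The force term and the term $\e h\chi(\p_t+w_+\p_x)\varphi_x$ contribute $O(\e^{3/2})$. After division by $\e$ we are left with
\[
\iint\big(a_0\mathsf m\,\alpha'\varphi_0+a_1\mathsf m\,\alpha\varphi_0''+a_2\mathsf m^2\alpha\varphi_0'\big)dz\,dt=O(\beta+\sqrt\e),
\]
where $a_0=\int\pi^2M$ and $a_2=-\int\chi Q(\pi M,\pi M)$.

Choose $\varphi_0(z)=\varphi_1(z/s)$, with a fixed $\varphi_1$ such that $\varphi_1(0)=1$. The first and third terms are then $O(s^2)$, while $\int\mathsf m\varphi_0''dz=-1/t$. Hence
\[
a_1\int\frac{\alpha(t)}tdt\le Cs^2+C_s(\beta+\sqrt\e).
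\]
Fix $s$ small. For small $\e$ this forces $\beta\ge c>0$. \qed

\appendix
\section{Appendix}

\subsection{Estimates on the profile}
Write $z\in\cO_s$ if $\|\p^kz\|\le C_kT^{-s-k/2}$ for all $k\ge0$. Elements of $\cO_{5/4}$ are $O(T^{-3/2})$ pointwise.

\begin{lem}\label{profile}
For large $T$ we have
\[
|\bar w-w^r(y/T)|\le CT^{-1/2},\qquad -CT^{-2}\le\p\bar w\le CT^{-1},\qquad \|\p\bar w\|\le CT^{-1/2}.
\]
Moreover $\mathsf r\in\cO_{3/2}$, and the following functions belong to $\cO_{5/4}$:
\[
\p\bar U-\cU'(\bar w)\p\bar w,\quad \p_\tau\bar U+\bar w\,\cU'(\bar w)\p\bar w,\quad \p^2\bar U,\quad \p\bar G,\quad \p_\tau\bar G,\quad D\bar F-Q(\bar F,\bar F).
\]
Here $\bar G$ is measured in $H^1(e^{q_*|v|^2/2}dv)$, and the last function in any of the norms $|\cdot|_{*,i}$.
\end{lem}
\begin{proof}
The function $\mathsf H$ is the reciprocal of Mills' ratio. It satisfies $0<\mathsf H'<1$ and has Gaussian decay at $-\infty$, with all its derivatives. For $\xi\ge0$ we have $|(\mathsf H-\xi)^{(k)}|\le C_k\langle\xi\rangle^{-1-k}$.

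Put $\Omega^\pm=w^\pm-y/T$. By symmetry it suffices to consider $y\le(w_-+w_+)T/2$. There we write $\bar w=w^-+\Omega^+$, and we have
\begin{gather*}
|\p^k\Omega^+|\le C_k(T+|y|)^{-1-k},\qquad |\Omega^-|\le C(1+|y|/T),\qquad |\p\Omega^-|\le T^{-1},\\
|\bar w-w_-|\le CT^{-1/2}\langle\xi_-\rangle,\qquad |\p^k\Omega^-|\le C_kT^{-(k+1)/2}\langle\xi_-\rangle^{-1-k}\quad(k\ge2).
\end{gather*}
These facts give the bounds for $\bar w$. They also show that $\p^2\bar w\in\cO_{5/4}$, and that $(\p\bar w)^2$, $\p^3\bar w$, $\p(\Omega^-\Omega^+)$ and $(\sd(\bar w)-\sd_\pm)\p^2w^\pm$ belong to $\cO_{3/2}$. The Burgers equations for $w^\pm$ give
\[
\p_\tau\bar w+\bar w\p\bar w=\sd_-\p^2w^-+\sd_+\p^2w^++\p(\Omega^-\Omega^+)\equiv\sd(\bar w)\p^2\bar w\pmod{\cO_{3/2}}.
\]
In particular $\p_\tau\p\bar w\equiv-\bar w\p^2\bar w$. The classes $\cO_s$ are stable under multiplication by smooth functions of $(\bar w,\p\bar w)$. Since $\Pi\bar G=-\bar{\mathsf B}\p\bar U$, Taylor's formula and \eqref{corr} yield
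\[
\mathsf r\equiv\{\sd\,\cU'+(\sA-\bar w)\mathcal V-\mathsf B\cU'\}\p^2\bar w=0\pmod{\cO_{3/2}},
\]
with coefficients evaluated at $\cU(\bar w)$. The other assertions follow from the chain rule, Lemma \ref{inv} and
\[
D\bar F-Q(\bar F,\bar F)=\bar M'\mathsf r+\p_\tau\bar G+(I-\bar\bP)(v_1\p\bar G)-Q(\bar G,\bar G).\qedhere
\]
\end{proof}

\subsection{Estimates on the collision operator}
Let $\mathbf a[h]=\Phi*h$ and $\mathbf b[h]=(\nabla\cdot\Phi)*h$. Then $Q(h_1,h_2)=\nabla\cdot(\mathbf a[h_1]\nabla h_2-\mathbf b[h_1]h_2)$, and
\begin{equation}\label{weakQ}
\int\chi Q(h_1,h_2)=\int h_2\big(\mathbf a[h_1]:\nabla^2\chi+2\mathbf b[h_1]\cdot\nabla\chi\big).
\end{equation}
Put $[\xi]^2=\jv^\gamma(|\xi|^2+|v\times\xi|^2)$. Let $(\mathsf L,\mathsf P)$ be $(L,\bP)$ or $(\cL,\bP^d)$. For the standard Maxwellian $\mu$ we use the following known facts \cite{Guo1,Guo2}; see also the appendix of \cite{WXYZ}:
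\begin{equation}\label{guo}
\mathbf a[\mu]\xi\cdot\xi\approx[\xi]^2,\qquad |\nabla\cdot(\mathbf a[\mu]v)|\le C_0\jv^{\gamma+1},\qquad
-\int\frac{h\,\mathsf Lh}\mu\ge c|h-\mathsf Ph|^2_{\sigma,1/\mu}.
\end{equation}

\begin{lem}\label{bil}
For the weights \eqref{omega}, $|Q(h_1,h_2)|_{*,\omega}\le C_0|h_1|_\circ|h_2|_{\sigma,\omega}$, uniformly in $R$.
\end{lem}
\begin{proof}
We have $\Phi(z)\xi\cdot\xi=|z|^\gamma|z\times\xi|^2$ and $|\nabla\cdot\Phi|=2|z|^{\gamma+1}$. Split the convolutions at $|v_*|=|v|/2$, and use $|z|^{\gamma+2}\in L^2_{\rm loc}$ and $|z|^{\gamma+1}\in L^{6/5}_{\rm loc}$. This gives
\[
|\mathbf a[h_1]\xi\cdot\xi'|\le C_0|h_1|_\circ[\xi][\xi'],\qquad |\mathbf b[h_1]|\le C_0\jv^{\gamma+1}|h_1|_\circ+\jv^{-3}r,
\]
with $\|r\|_{L^3}\le C_0|h_1|_\circ$. Now
\[
\int Q(h_1,h_2)h_3\omega=-\int\omega^{1/2}(\mathbf a[h_1]\nabla h_2-\mathbf b[h_1]h_2)\cdot\xi',\qquad \xi'=\omega^{-1/2}\nabla(h_3\omega),
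\]
and $\|[\xi']\|_{L^2}\le C_0|h_3|_{\sigma,\omega}$. We conclude by H\"older's inequality. For the term with $r$ we use the Sobolev inequality $\|\jv^{-3/2}\omega^{1/2}h_2\|_{L^6}\le C_0|h_2|_{\sigma,\omega}$.
\end{proof}

\begin{lem}\label{coer}
There is $c>0$ such that, for every $\lambda>0$ and all sufficiently large $R$,
\[
-\int h\,\mathsf Lh\,\omega\ge c|h-\mathsf Ph|^2_{\sigma,\omega}-\lambda|h|^2_{\sigma,\omega}.
\]
\end{lem}
\begin{proof}
After a translation and a dilation, which change the norms by bounded factors, we may assume $M=\mu$. Take any sequence of weights $\omega^{(n)}$ with $R_n\to\infty$, and any $h_n$ with $|h_n|_{\sigma,\omega^{(n)}}=1$. It suffices to prove the inequality along a subsequence, with an error that tends to zero in place of $\lambda$.

Let $\mathcal H$ be the space with norm $|\cdot|_{\sigma,\mathbf 1}$, and put $k_n=(\omega^{(n)})^{1/2}h_n$. We may assume $k_n\to k$ weakly in $\mathcal H$ and strongly in $L^2_{\rm loc}$. Then $|h_n-h|_\circ\to0$, where $h=\mu^{1/2}k$. With $\mathbf a=\mathbf a[\mu]$ we have $Q(\mu,h)=\nabla\cdot(\mathbf a(\nabla h+vh))$. Since $\nabla\log\omega^{(n)}=\beta_nv$,
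\begin{gather*}
-\int h_nQ(\mu,h_n)\omega^{(n)}=\mathsf q_n(k_n)-\frac12\int\nabla\cdot(\mathbf av)k_n^2,\\
\mathsf q_n(k)=\int\mathbf a\nabla k\cdot\nabla k+\frac{\beta_n(2-\beta_n)}4(\mathbf av\cdot v)k^2 .
\end{gather*}
By \eqref{guo}, $\mathsf q_n\approx\|\cdot\|^2_{\mathcal H}$ uniformly in $n$, and the integral containing $\nabla\cdot(\mathbf av)$ converges. Since $\beta_n\to1$ pointwise and boundedly, $\mathsf q_n(k_n)-\mathsf q_n(k_n-k)$ converges to the value at $k$ of the form with $\beta=1$.

Next, $\int h_nQ(h_n,\mu)\omega^{(n)}\to\int hQ(h,\mu)/\mu$. Indeed, Lemma \ref{bil} allows us to replace the first argument of $Q$ by $h$, and $\mu(\omega^{(n)})^{1/2}\to\mu^{1/2}$ with uniform Gaussian decay. So \eqref{guo} gives, up to an error that tends to zero,
\[
-\int h_n\mathsf Lh_n\,\omega^{(n)}\ge c|h-\mathsf Ph|^2_{\sigma,1/\mu}+c\|k_n-k\|^2_{\mathcal H}.
\]
Finally, $(\omega^{(n)})^{1/2}(h_n-\mathsf Ph_n)-(k_n-k)$ converges to $\mu^{-1/2}(h-\mathsf Ph)$ in $\mathcal H$. This proves the claim.
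\end{proof}

\begin{lem}\label{inv}
Let $\pi$ be a polynomial in $v$, with coefficients smooth in $U$, such that $\mathsf P(\pi M)=0$. For every $q'<2/\theta$, the function $h=\mathsf L^{-1}(\pi M)$ belongs to $H^2(e^{q'|v|^2/2}dv)$. It is smooth in $U$ with values in $H^1(e^{q'|v|^2/2}dv)$.
\end{lem}
\begin{proof}
Fix a state $U_0$. Take the weight \eqref{omega} at $U_0$, with an exponent between $q'$ and $2/\theta$ and with $R$ large. Consider $\mathsf L$ as a map from the space with norm $|\cdot|_{\sigma,\omega}$ to the space with norm $|\cdot|_{*,\omega}$. Restrict both spaces to elements whose moments against the collision invariants of $\mathsf L$ vanish.

Given $\Sigma$ in the second space, Lemma \ref{coer} and the Lax-Milgram theorem give a unique $h$ such that $(\mathsf Lh-\Sigma)\omega$ is a collision invariant. The moments of $\mathsf Lh-\Sigma$ vanish, so $\mathsf Lh=\Sigma$. Thus $\mathsf L$ is an isomorphism at $U_0$. By Lemma \ref{bil} it depends smoothly on $U$ in operator norm, and so does its inverse near $U_0$.

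Finally, $Q(h,M)=\mathbf a[h]:\nabla^2M-(\nabla\cdot\mathbf b[h])M$. Hence $Q(M,h)$ lies in $L^2_{q'}$ for every $q'<2/\theta$. The ellipticity of $Q(M,\cdot)$ degenerates only polynomially. Interior estimates on unit balls therefore give the bound for $\nabla^2h$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ali} S. Alinhac, The null condition for quasilinear wave equations in two space dimensions I, Invent. Math. 145 (2001).
\bibitem{AL} D. Ars\'enio, N. Lerner, An energy method for averaging lemmas, arXiv:2006.16058.
\bibitem{Caf} R. E. Caflisch, The fluid dynamic limit of the nonlinear Boltzmann equation, Comm. Pure Appl. Math. 33 (1980).
\bibitem{DHLX} R.-J. Duan, F. Huang, R. Li, L. Xu, Nonlinear stability and time-decay rates of planar rarefaction waves for the full compressible Navier-Stokes-Fourier system in $\mathbb R^3$, arXiv:2611.10749.
\bibitem{DYY} R.-J. Duan, D.-C. Yang, H.-J. Yu, Small Knudsen rate of convergence to rarefaction wave for the Landau equation, arXiv:2012.01018.
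\bibitem{DYY2} R.-J. Duan, D.-C. Yang, H.-J. Yu, Asymptotics toward viscous contact waves for solutions of the Landau equation, arXiv:2103.12929.
\bibitem{FGT} C. Foias, C. Guillop\'e, R. Temam, New a priori estimates for Navier-Stokes equations in dimension 3, Comm. Partial Differential Equations 6 (1981).
\bibitem{Guo1} Y. Guo, The Landau equation in a periodic box, Comm. Math. Phys. 231 (2002).
\bibitem{Guo2} Y. Guo, The Vlasov-Poisson-Landau system in a periodic box, J. Amer. Math. Soc. 25 (2012).
\bibitem{HHLX} M. He, F. Huang, L. Liu, L. Xu, Asymptotic stability and $L^p$ time-decay rates of rarefaction waves for systems of viscous conservation laws, arXiv:2611.03732.
\bibitem{JLT} P.-E. Jabin, H.-Y. Lin, E. Tadmor, Commutator method for averaging lemmas, arXiv:2003.05047.
\bibitem{KMN} S. Kawashima, A. Matsumura, K. Nishihara, Asymptotic behavior of solutions for the equations of a viscous heat-conductive gas, Proc. Japan Acad. Ser. A 62 (1986).
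\bibitem{Li} X. Li, Fluid dynamic limit to rarefaction wave for the Boltzmann equation, J. Differential Equations 252 (2012).
\bibitem{LYY} T.-P. Liu, T. Yang, S.-H. Yu, Energy method for Boltzmann equation, Phys. D 188 (2004).
\bibitem{LYYZ} T.-P. Liu, T. Yang, S.-H. Yu, H.-J. Zhao, Nonlinear stability of rarefaction waves for the Boltzmann equation, Arch. Ration. Mech. Anal. 181 (2006).
\bibitem{SZ} A. Szepessy, K. Zumbrun, Stability of rarefaction waves in viscous media, Arch. Rational Mech. Anal. 133 (1996).
\bibitem{WXYZ} G. Wang, L. Xu, T. Yang, M. Zhong, Hydrodynamic limit of rarefaction wave for the Vlasov-Maxwell-Landau system with Coulomb potential, arXiv:2602.21506.
\bibitem{XZ} Z. Xin, H. Zeng, Convergence to rarefaction waves for the nonlinear Boltzmann equation and compressible Navier-Stokes equations, J. Differential Equations 249 (2010).
\end{thebibliography}
\end{document}
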